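\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\AVR}{\mathsf{AVR}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\title{\sf Monotonicity and rigidity of the $\cW$-entropy\\ without infinitesimal Hilbertianity}
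\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\cW$-entropy is non-increasing along the heat flow on every $\CD(0,N)$ space. Its upper right derivative vanishes at some time if and only if the flow starts from a Dirac mass at the vertex of a volume cone, and the flow is then Gaussian. This extends the theorems of Kuwada and Li from $\RCD(0,N)$ spaces to spaces where the heat flow may be non-linear and geodesics may branch. We also compute the initial and final values of the $\cW$-entropy for arbitrary initial data, and obtain a rigidity theorem for every shift of the time parameter. For each $N>2$, an example shows that the rigid spaces need not be metric cones.
\end{abstract}

\section{Introduction}

Perelman \cite{Per} discovered that a certain combination of entropy and Fisher information, the $\cW$-entropy, is monotone along the conjugate heat equation of a Ricci flow and is stationary only on shrinking solitons. Ni \cite{Ni} found its counterpart for the heat equation on a fixed manifold with $\Ric\ge0$, where the stationary model is the Euclidean space. X.-D.~Li \cite{Li} treated weighted manifolds. In terms of the relative entropy $\Ent$, the Fisher information $I$ and a dimension parameter $N$, the functional is
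\begin{equation}\label{eq:W}
\cW(\mu,t):=tI(\mu)-\Ent(\mu)-\frac N2\log(4\pi t)-N .
\end{equation}

Kuwada and Li \cite[Theorems 3.3 and 4.1]{KL} carried this theory over to $\RCD(0,N)$ spaces; see \cite{JZ} for an earlier result in the compact case. They showed that $\cW(\mu_t,t)$ is non-increasing along the heat flow $(\mu_t)$. They also showed that, if its upper right derivative vanishes at one time, then $\mu_0$ is a Dirac mass and the space is a cone with vertex at that point. More recently, Brena \cite{Bre} obtained an exact formula for the derivative along the heat kernel. Li and Zhang \cite{LZ} studied entropy formulae and the concavity of the entropy power on $\RCD(K,N)$ spaces.

All these non-smooth results assume that the space is infinitesimally Hilbertian, that is, that the heat flow is linear. The curvature-dimension condition $\CD(0,N)$ of Lott--Villani and Sturm \cite{LV,St} is considerably more general. It allows all normed spaces of dimension at most $N$, weighted Finsler manifolds with $\Ric_N\ge0$, and singular spaces with branching geodesics. The heat flow and the functional \eqref{eq:W} still make sense there \cite{AGS2}, but the existing proofs do not apply. The monotonicity in \cite{KL} is deduced from a space-time Wasserstein contraction, and contraction already fails for non-Euclidean Minkowski norms \cite{OS1}. The rigidity relies in addition on the superposition of heat kernels, the Li--Yau inequality and Varadhan's asymptotics. The arguments of \cite{Bre,LZ} use second order calculus. On smooth Finsler manifolds a Bochner formula is available \cite{OS2}, but it depends on the smoothness and strong convexity of the metric.

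Our main results, Theorems~\ref{thm:mono} and \ref{thm:rigid}, hold on \emph{every} $\CD(0,N)$ space with $1\le N<\infty$. No non-branching, smoothness or non-collapsing condition is imposed. Along any heat flow, and for any $t'\ge0$, we prove
\[
\frac{\d}{\d t}\cW(\mu_t,t+t')\le-\frac{2(t+t')}{N}\Big(I(\mu_t)-\frac{N}{2(t+t')}\Big)^2
\]
in the integrated sense. The upper right derivative of $\cW(\mu_t,t)$ vanishes at some time if and only if
\begin{equation}\label{eq:cone}
\mu_0=\delta_{x_0}\quad\text{and}\quad \m(B_r(x_0))=cr^N\ \text{ for all } r>0,
\end{equation}
for some point $x_0$ and some $c>0$. In this case $\mu_t$ is the Gaussian measure centered at $x_0$. On $\RCD(0,N)$ spaces, \eqref{eq:cone} together with the theorem of De Philippis and Gigli \cite{DG} gives back the rigidity theorem of \cite{KL}. On $\CD(0,N)$ spaces, the volume cone in \eqref{eq:cone} cannot be upgraded to a metric cone (Proposition~\ref{prop:example}).

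We go beyond \cite{KL} in two further respects, even for $\RCD$ spaces. First, we identify the limits of the $\cW$-entropy for every initial measure (Proposition~\ref{prop:limits}):
\begin{equation}\label{eq:limits}
\lim_{t\downarrow0}\cW(\mu_t,t)=\int_X\log\frac{\theta(x)}{\mu_0(\{x\})}\,\mu_0(\d x),
\qquad
\lim_{t\to\infty}\cW(\mu_t,t)=\log\AVR .
\end{equation}
Here $\theta$ is the Bishop--Gromov density and $\AVR$ is the asymptotic volume ratio. For heat kernels on manifolds the second identity is due to Ni \cite{Ni}. Second, the rigidity in \cite{KL} concerns $t'=0$ only. We show for every $t'\ge0$ that $\cW(\mu_t,t+t')$ is strictly decreasing unless the flow becomes a Gaussian on a volume cone (Theorem~\ref{thm:shift}).

The proofs never compare two solutions of the heat equation. Their starting point is a dimensional HWI inequality. Such an inequality was derived in \cite{EKS}, following \cite{OV}, from the entropic curvature-dimension condition, which is shown there to agree with $\CD(0,N)$ on essentially non-branching spaces. We derive it from $\CD(0,N)$ itself by reweighting an optimal coupling. It implies that the slope of $\exp(-\Ent/N)$ is non-increasing along the flow, as in the classical theory of gradient flows of convex functionals \cite[Section 2.4]{AGS}. This is Costa's concavity of the entropy power \cite{Cos}, whose relation to the $\cW$-entropy on manifolds is discussed in \cite{LL}. For the rigidity we prove a sharp version of Shannon's inequality in which the variance is replaced by the squared Wasserstein distance to an arbitrary measure. Its equality case yields both parts of \eqref{eq:cone} at once. For the usual Shannon inequality on non-collapsed $\RCD(0,N)$ spaces, see \cite{Kit}.

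Section~\ref{sec:frame} fixes the notation and lists the known results we need. Sections~\ref{sec:mono} and \ref{sec:rigid} treat the monotonicity and the rigidity. Section~\ref{sec:related} contains the rigidity for shifted time, a discussion of the structure of the rigid spaces, and the monotonicity on $\CD(K,N)$ spaces.

\section{Framework}\label{sec:frame}

Throughout, $(X,d)$ is a complete separable geodesic space and $\m$ is a Borel measure which is positive and finite on balls. We fix $o\in X$ and $N\in[1,\infty)$, and write $d_x:=d(x,\cdot)$. Geodesics are minimizing and have constant speed, which is denoted by $\ell(\gamma)$. Let $(\cP_2(X),W_2)$ be the $L^2$-Wasserstein space. Each geodesic in it is the family of time marginals of a probability measure on geodesics of $X$ \cite{Lis}.

Except in Theorem~\ref{thm:K}, we assume that $(X,d,\m)$ satisfies $\CD(0,N)$ in the sense of Sturm \cite{St}. From the definition we use the following property. Any two probability measures $\rho_0\m,\rho_1\m$ with bounded supports are joined by a $W_2$-geodesic $(\rho_s\m)_{s\in[0,1]}$ such that
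\begin{equation}\label{eq:CD}
\int_X\rho_s^{1-1/N'}\d\m\ge(1-s)\int_X\rho_0^{1-1/N'}\d\m+s\int_X\rho_1^{1-1/N'}\d\m
\end{equation}
for all $N'\ge N$ with $N'>1$. By homogeneity this also applies to two measures of equal finite mass.

Put $\omega_N:=\pi^{N/2}/\Gamma(N/2+1)$. The Bishop--Gromov inequality \cite{St} says that
\begin{equation}\label{eq:BG}
\theta_r(x):=\frac{\m(B_r(x))}{\omega_Nr^N}\quad\text{is non-increasing in } r>0 .
\end{equation}
In particular $\m$ is doubling and $X$ is proper. We set
\[
\theta(x):=\lim_{r\downarrow0}\theta_r(x)\in(0,\infty],\qquad
\AVR:=\lim_{r\to\infty}\theta_r(x)\in[0,\infty).
\]
The latter does not depend on $x$. We call $x$ a \emph{vertex} if $\theta_r(x)$ is constant in $r$, that is, if $X$ is a volume cone at $x$.

The entropy is $\Ent(\rho\m):=\int\rho\log\rho\,\d\m$, with $\Ent(\mu):=\infty$ if $\mu\not\ll\m$. By \eqref{eq:BG}, it is a lower semi-continuous map from $\cP_2(X)$ to $(-\infty,\infty]$ \cite[Section 7]{AGS2}. Let $\cD(\Ent)\subset\cP_2(X)$ be the set where it is finite, and let
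\[
U(\mu):=\exp\big(-\Ent(\mu)/N\big)\in[0,\infty).
\]
We write $H(\cdot|\cdot)\ge0$ for the relative entropy of two probability measures. It is jointly lower semi-continuous under weak convergence.

For a locally Lipschitz function $f$ let
\[
\lip f(x):=\varlimsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},\qquad
\lip^+f(x):=\varlimsup_{y\to x}\frac{(f(y)-f(x))_+}{d(x,y)} .
\]
The Cheeger energy $\Ch$ is the lower semi-continuous envelope in $L^2(\m)$ of the functional $\frac12\int(\lip f)^2\d\m$ on Lipschitz functions. It is not assumed to be quadratic. The Fisher information is $I(\rho\m):=8\Ch(\sqrt\rho)$, with $I(\mu):=\infty$ if $\mu\not\ll\m$.

We need three standard facts. The first two rest on the doubling property and on the Poincar\'e inequality, which holds without a non-branching assumption \cite{Raj}.
\begin{itemize}
\item[(A)] If $f$ is locally Lipschitz, then $\lip f=\lip^+f$ $\m$-a.e. Indeed, $\lip^+f$ is an upper gradient of $f$, while $\lip f$ is the minimal weak upper gradient \cite[Theorem 6.1]{Che}.
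\item[(B)] A sequence which is bounded in $L^2(\m)$ and has bounded Cheeger energy is precompact in $L^2_{\rm loc}(\m)$ \cite[Section 8]{HK}.
\item[(C)] Suppose that probability measures $\pi_n$ on $X\times X$ converge weakly to $\pi$, and that their marginals converge in total variation. Then, for Borel functions $f,g\colon X\to\R$, the law of $(f(x),g(y))$ under $\pi_n$ converges weakly to its law under $\pi$. This follows from Lusin's theorem.
\end{itemize}

\begin{Defn}\label{def:flow}
A \emph{heat flow} is a continuous curve $(\mu_t)_{t\ge0}$ in $\cP_2(X)$ such that $t\mapsto\mu_t$ and $t\mapsto\Ent(\mu_t)\in\R$ are locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{eq:EDE}
-\frac{\d}{\d t}\Ent(\mu_t)=|\dot\mu_t|^2=I(\mu_t)\quad\text{for a.e. } t>0 .
\end{equation}
Here $|\dot\mu_t|$ is the metric speed with respect to $W_2$.
\end{Defn}

On an $\RCD(0,N)$ space, the curves $(P_t\mu)_{t\ge0}$ considered in \cite{KL} are heat flows in this sense. Since $\CD(0,N)$ implies $\CD(0,\infty)$, the following result applies.

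\begin{Thm}[{\cite[Theorem 9.3]{AGS2}}]\label{thm:AGS}
For $\mu\in\cD(\Ent)$ there is exactly one heat flow with $\mu_0=\mu$ along which $\Ent$ is continuous at $t=0$. If the density of $\mu$ lies in $L^2(\m)$, it is given by the gradient flow of $\Ch$ in $L^2(\m)$.
\end{Thm}

We will check in Lemma~\ref{lem:exist} that a heat flow starts from each $\mu\in\cP_2(X)$. We do not need uniqueness for such data, since our theorems apply to every heat flow. Finally, $\cW$ is defined on $\cD(\Ent)\times(0,\infty)$ by \eqref{eq:W}. It differs from the functional of \cite{KL} by an additive constant.

\section{Monotonicity of $\cW$-entropy}\label{sec:mono}

We first prove the HWI inequality, then the concavity of the entropy power, and finally the monotonicity of $\cW$ (Theorem~\ref{thm:mono}). The middle term in the next statement will be needed in Lemma~\ref{lem:conv} and in Section~\ref{sec:related}.

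\begin{Prop}\label{prop:HWI}
Let $\mu=\rho\m\in\cP_2(X)$ with $I(\mu)<\infty$, and let $\nu=\sigma\m\in\cD(\Ent)$. Then $\mu\in\cD(\Ent)$, and there is an optimal coupling $\pi$ of $\mu$ and $\nu$ such that
\begin{equation}\label{eq:HWI}
\frac{U(\nu)}{U(\mu)}\le\int_{X\times X}\Big(\frac{\rho(x)}{\sigma(y)}\Big)^{1/N}\pi(\d x\,\d y)\le1+\frac{\sqrt{I(\mu)}}{N}\,W_2(\mu,\nu).
\end{equation}
\end{Prop}

\begin{proof}
By Jensen's inequality, the integral is at least $\exp((\Ent(\mu)-\Ent(\nu))/N)$ for every coupling. So it suffices to prove the second inequality.

\emph{Step 1.} Suppose that $N>1$, that $\rho=v^2$ with $v\ge0$ Lipschitz and compactly supported, and that $\sigma$ is bounded and compactly supported. Let $\pi$ be any optimal coupling. We show
\begin{equation}\label{eq:HWI0}
\int\Big(\frac{\rho(x)}{\sigma(y)}\Big)^{1/N}\d\pi\le1+\frac2N\|\lip v\|_{L^2(\m)}W_2(\mu,\nu).
\end{equation}
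By Kantorovich duality there is a continuous function $\psi$ on $\supp\nu$ such that $\pi$ is concentrated on
\[
\Gamma:=\Big\{(x,y)\ \Big|\ \varphi(x)+\psi(y)=\tfrac12d(x,y)^2\Big\},\qquad
\varphi(x):=\min_{y\in\supp\nu}\Big(\tfrac12d(x,y)^2-\psi(y)\Big).
\]
If $(x,y)\in\Gamma$, then $\varphi(z)-\varphi(x)\le\frac12(d(z,y)^2-d(x,y)^2)$ for all $z$. This gives $\lip^+\varphi(x)\le d(x,y)$. Taking $z$ on a geodesic from $x$ to $y$ gives $d(x,y)\le\lip\varphi(x)$. By (A), for $x$ outside an $\m$-null set,
\begin{equation}\label{eq:brenier}
d(x,y)=\lip\varphi(x)\quad\text{whenever }(x,y)\in\Gamma .
\end{equation}
This is a form of the metric Brenier theorem of \cite[Section 10]{AGS2}.

Put $\alpha:=1/(N-1)$ and $\tilde\pi:=\rho(x)^\alpha\pi$. The marginals of $\tilde\pi$ have densities
\[
\tilde\rho_0=\rho^{N/(N-1)},\qquad\tilde\rho_1(y)=\sigma(y)\int\rho^\alpha\,\d\pi_y,
\]
where $\pi_y$ is the conditional law of $x$ given $y$. Let $(\tilde\rho_s\m)$ be the geodesic in \eqref{eq:CD}, and put $S(s):=\int\tilde\rho_s^{1-1/N}\d\m$. Then $S(0)=1$. By the concavity of $r\mapsto r^{1-1/N}$,
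\begin{equation}\label{eq:S1}
S(1)=\int\sigma(y)^{-1/N}\Big(\int\rho^\alpha\,\d\pi_y\Big)^{1-1/N}\nu(\d y)\ge\int\Big(\frac{\rho(x)}{\sigma(y)}\Big)^{1/N}\d\pi .
\end{equation}

Represent $(\tilde\rho_s\m)$ by a measure $\tilde\Pi$ on geodesics. These geodesics stay in a compact set $E$. Their endpoints form an optimal coupling with the same marginals as $\tilde\pi$, so this coupling is concentrated on $\Gamma$. The probability measure $\Pi:=\rho(\gamma_0)^{-\alpha}\tilde\Pi$ has initial marginal $\mu$. We integrate Young's inequality
\[
r^{1-1/N}\le\Big(1-\frac1N\Big)k^{-\alpha}r+\frac kN\qquad(r\ge0,\ k>0)
\]
over $E$, with $r=\tilde\rho_s$ and $k=\rho+s^2$. This yields
\[
S(s)-1\le\Big(1-\frac1N\Big)\int h_s\,\d\Pi+\frac{s^2\m(E)}N,\qquad
h_s(\gamma):=\Big(\frac{v(\gamma_0)^2}{v(\gamma_s)^2+s^2}\Big)^\alpha-1 .
\]
We have $|v(\gamma_s)-v(\gamma_0)|\le Cs$. Treating the cases $v(\gamma_0)\ge2Cs$ and $v(\gamma_0)<2Cs$ separately, we find $h_s/s\le C'/v(\gamma_0)$. This bound is $\Pi$-integrable because $v\in L^1(\m)$. Moreover
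\[
\varlimsup_{s\downarrow0}\frac{h_s(\gamma)}s\le2\alpha\,\frac{\lip v(\gamma_0)}{v(\gamma_0)}\,d(\gamma_0,\gamma_1).
\]
We apply Fatou's lemma, and then \eqref{eq:brenier} both for $\Pi$ and for $\pi$, to obtain
\begin{equation}\label{eq:S0}
\varlimsup_{s\downarrow0}\frac{S(s)-1}s\le\frac2N\int\frac{\lip v}{v}\,\lip\varphi\,\d\mu\le\frac2N\|\lip v\|_{L^2(\m)}W_2(\mu,\nu).
\end{equation}
By \eqref{eq:CD}, $S(1)-1\le(S(s)-1)/s$. Hence \eqref{eq:S1} and \eqref{eq:S0} imply \eqref{eq:HWI0}.

\emph{Step 2.} In the general case, the definition of $\Ch$ and multiplication by slowly varying cut-off functions give compactly supported Lipschitz functions $v_n\ge0$ with
\[
\|v_n\|_{L^2(\m)}=1,\qquad\int(1+d_o^2)|v_n^2-\rho|\,\d\m\to0,\qquad\varlimsup_{n\to\infty}4\|\lip v_n\|_{L^2(\m)}^2\le I(\mu).
\]
Let $\sigma_n$ be the normalization of $(\sigma\wedge n)1_{B_n(o)}$. Let $\pi_n$ be an optimal coupling of $v_n^2\m$ and $\sigma_n\m$. The marginals converge in total variation and in $W_2$. So a subsequence of $(\pi_n)$ converges weakly to an optimal coupling $\pi$ of $\mu$ and $\nu$.

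Both $v_n^2(x)-\rho(x)$ and $\sigma_n(y)-\sigma(y)$ tend to zero in $\pi_n$-probability. By (C), the law of $(v_n^2(x),\sigma_n(y))$ under $\pi_n$ therefore converges to that of $(\rho(x),\sigma(y))$ under $\pi$. The latter is concentrated on $(0,\infty)^2$. We apply \eqref{eq:HWI0} to $\pi_n$ with $N+1/n$ in place of $N$, and conclude by Fatou's lemma.
\end{proof}

\begin{Lem}\label{lem:conv}
Let $\mu^n\in\cP_2(X)$ converge weakly to $\mu$, with bounded second moments and bounded $I(\mu^n)$. Then $I(\mu)\le\varliminf_nI(\mu^n)$ and $\Ent(\mu^n)\to\Ent(\mu)$.
\end{Lem}

\begin{proof}
Write $\mu^n=\rho_n\m$. By (B) and tightness, $\mu=\rho\m$ and $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2(\m)$. The first claim follows from the lower semi-continuity of $\Ch$.

Proposition~\ref{prop:HWI}, with $\nu$ uniform on $B_1(o)$, shows that $\int\rho_n^{1+1/N}\d\m$ is bounded. For small $\delta>0$, the quantity
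\[
\int\rho_n^{1-\delta}\d\m\le\Big(\int(1+d_o^2)\,\d\mu^n\Big)^{1-\delta}\Big(\int(1+d_o^2)^{1-1/\delta}\d\m\Big)^\delta
\]
is bounded as well, by \eqref{eq:BG}. Since $\rho_n\to\rho$ in $L^1(\m)$, H\"older's inequality gives $\int|\rho_n-\rho|^{1\pm\varepsilon}\d\m\to0$ for small $\varepsilon>0$. As $|r\log r|\le C(r^{1+\varepsilon}+r^{1-\varepsilon})$, the entropies converge.
\end{proof}

Given a heat flow, we use the notation
\[
u(t):=U(\mu_t),\qquad a(t):=\frac{u(t)\sqrt{I(\mu_t)}}N,\qquad L(t):=\int_1^t\sqrt{I(\mu_r)}\,\d r .
\]
By \eqref{eq:EDE}, for $0<s<t$,
\begin{equation}\label{eq:uL}
u(t)-u(s)=\int_s^ta\,\d L,\qquad W_2(\mu_s,\mu_t)\le L(t)-L(s).
\end{equation}

\begin{Prop}\label{prop:power}
Let $(\mu_t)$ be a heat flow.
\begin{itemize}
\item[\rm(i)] The functions $a(t)$ and $I(\mu_t)$ are finite, non-increasing and right continuous on $(0,\infty)$. The entropy power $u^2$ is concave, with right derivative $2u(t)^2I(\mu_t)/N$ at every $t>0$.
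\item[\rm(ii)] For $0\le s<t$,
\[
I(\mu_t)\le\frac N{2t},\qquad W_2(\mu_s,\mu_t)\le\sqrt{2N}\,(\sqrt t-\sqrt s).
\]
\item[\rm(iii)] If $\mu_0\in\cD(\Ent)$, then $u$ is continuous at $0$ and $I(\mu_t)\le I(\mu_0)$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) By Lemma~\ref{lem:conv}, $a$ is lower semi-continuous. Suppose that $a(s)<\lambda<a(t)$ for some $s<t$. Let $r$ be the last time in $[s,t]$ at which $a\le\lambda$. Then $r<t$ and $a>\lambda>0$ on $(r,t]$, so that $L(t)>L(r)$. By \eqref{eq:uL},
\[
u(t)-u(r)>\lambda\,(L(t)-L(r))\ge a(r)W_2(\mu_r,\mu_t).
\]
This contradicts \eqref{eq:HWI}. Thus $a$ is non-increasing. It is finite everywhere because it is finite a.e., and it is right continuous because it is lower semi-continuous. The remaining claims follow from $(u^2)'=2Na^2$ and $I(\mu_t)=N^2a(t)^2/u(t)^2$.

(ii) Since $u^2$ is positive and concave on $(0,\infty)$, its right derivative at $t$ is at most $u(t)^2/t$. This is the first bound. The second follows from it and \eqref{eq:uL}.

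(iii) The lower semi-continuity of $\Ent$ gives $u(0+)\le u(0)$. By \eqref{eq:HWI} and (ii),
\[
0<u(0)\le u(t)\Big(1+\sqrt{2tI(\mu_t)/N}\Big)\le2u(t).
\]
Hence $u(0+)>0$, so $I(\mu_t)$ is integrable near $0$ and $tI(\mu_t)\le\int_0^tI(\mu_r)\,\d r\to0$. The same display now gives $u(0)\le u(0+)$. Therefore \eqref{eq:uL} and the proof of (i) remain valid for $s=0$.
\end{proof}

The next lemma is included to show that our theorems cover the same initial data as those of \cite{KL}.

\begin{Lem}\label{lem:exist}
For every $\mu\in\cP_2(X)$ there is a heat flow with $\mu_0=\mu$.
\end{Lem}

\begin{proof}
Take $\mu^n\in\cD(\Ent)$ converging to $\mu$ in $W_2$, and let $(\mu^n_t)$ be given by Theorem~\ref{thm:AGS}. By Proposition~\ref{prop:power}(ii) and the theorems of Prokhorov and Arzel\`a--Ascoli, a subsequence converges weakly at each $t\ge0$ to a curve $(\mu_t)$ with $\mu_0=\mu$. This curve satisfies the same $W_2$-estimate.

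By Lemma~\ref{lem:conv}, the concave functions $U(\mu^n_t)^2$ converge to $U(\mu_t)^2>0$ on $(0,\infty)$. So $\Ent(\mu_t)$ is locally Lipschitz and the derivatives converge a.e., that is,
\[
I(\mu^n_t)\to j(t):=-\frac{\d}{\d t}\Ent(\mu_t)\quad\text{for a.e. }t .
\]
The lower semi-continuity of $I$ and $W_2$, together with dominated convergence, gives $I(\mu_t)\le j(t)$ and $|\dot\mu_t|^2\le j(t)$ a.e. On the other hand, \eqref{eq:HWI} gives $j(t)\le\sqrt{I(\mu_t)}\,|\dot\mu_t|$ a.e. Hence \eqref{eq:EDE} holds.
\end{proof}

\begin{Thm}[Monotonicity]\label{thm:mono}
Let $(\mu_t)$ be a heat flow on a $\CD(0,N)$ space, and let $t'\ge0$. Then, for $0<s<t$,
\begin{equation}\label{eq:mono}
\cW(\mu_t,t+t')-\cW(\mu_s,s+t')\le-\frac2N\int_s^t(r+t')\Big(I(\mu_r)-\frac N{2(r+t')}\Big)^2\d r .
\end{equation}
If $\mu_0\in\cD(\Ent)$ and $t'>0$, this also holds for $s=0$.
\end{Thm}

\begin{proof}
Write $I=I(\mu_t)$ and $\tau=t+t'$. We have $I=\frac N2(u^2)'/u^2$, and $u^2$ is concave. Hence $\d I\le-\frac2NI^2\,\d t$ as measures on $(0,\infty)$. Together with \eqref{eq:EDE}, this gives
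\[
\d\cW(\mu_t,\tau)=\tau\,\d I+\Big(2I-\frac N{2\tau}\Big)\d t\le-\frac{2\tau}N\Big(I-\frac N{2\tau}\Big)^2\d t .
\]
Since $I$ is right continuous, integration over $(s,t]$ yields \eqref{eq:mono}. For the last assertion let $s\downarrow0$ and use Proposition~\ref{prop:power}(iii).
\end{proof}

\section{Rigidity of $\cW$-entropy}\label{sec:rigid}

For $x\in X$ and $t>0$ we define the Gaussian measure $\hat\mu^x_t:=\hat\rho^x_t\m$ by
\[
\hat\rho^x_t:=\frac{\e^{-d_x^2/(4t)}}{(4\pi t)^{N/2}Z_x(t)},\qquad
Z_x(t):=\frac1{(4\pi t)^{N/2}}\int_X\e^{-d_x^2/(4t)}\,\d\m .
\]
This section is devoted to the following result.

\begin{Thm}[Rigidity]\label{thm:rigid}
For a heat flow $(\mu_t)$ on a $\CD(0,N)$ space, the following are equivalent.
\begin{itemize}
\item[\rm(i)] For some $t_*>0$,
\[
\varlimsup_{t\downarrow t_*}\frac{\cW(\mu_t,t)-\cW(\mu_{t_*},t_*)}{t-t_*}=0 .
\]
\item[\rm(ii)] $I(\mu_{t_*})=N/(2t_*)$ for some $t_*>0$.
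\item[\rm(iii)] $\mu_0=\delta_{x_0}$ for some $x_0\in X$, and $\m(B_r(x_0))/r^N$ does not depend on $r>0$.
\item[\rm(iv)] $\cW(\mu_t,t)$ is constant on $(0,\infty)$.
\end{itemize}
In this case $\mu_t=\hat\mu^{x_0}_t$ and $\cW(\mu_t,t)=\log\AVR$ for all $t>0$.
\end{Thm}

We prepare two lemmas which do not involve the heat flow.

\begin{Lem}\label{lem:Z}
The function $Z_x$ is non-increasing, with $Z_x(0+)=\theta(x)$ and $Z_x(\infty)=\AVR$. If $Z_x(t)=\theta(x)$ for some $t>0$, then $x$ is a vertex. Moreover
\[
\int d_x^2\,\d\hat\mu^x_t\le2Nt,\qquad|\log Z_x(t)|\le C_t+N\log(1+d_o(x)),
\]
where $C_t$ does not depend on $x$.
\end{Lem}

\begin{proof}
By Fubini's theorem,
\[
Z_x(t)=\frac1{\Gamma(N/2+1)}\int_0^\infty\theta_{2\sqrt{t\xi}}(x)\,\xi^{N/2}\e^{-\xi}\,\d\xi .
\]
The claims in the first two sentences follow from this and \eqref{eq:BG}. The moment bound is the inequality $t\,\partial_t\log Z_x(t)\le0$. The same formula shows that $Z_x(t)/\m(B_1(x))$ lies between two positive constants depending only on $N$ and $t$. Finally, \eqref{eq:BG} gives $(1+d_o(x))^{-N}\le\m(B_1(x))/\m(B_1(o))\le(1+d_o(x))^N$.
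\end{proof}

For $\mu\in\cP_2(X)$, $\nu\in\cD(\Ent)$ and $t>0$, set
\[
F_t(\nu|\mu):=-\Ent(\nu)-\frac{W_2(\mu,\nu)^2}{4t}-\frac N2\log(4\pi t),\qquad
\Theta(\mu):=\int_X\log\frac{\theta(x)}{\mu(\{x\})}\,\mu(\d x).
\]
By Lemma~\ref{lem:Z}, $\Theta(\mu)\in(-\infty,\infty]$ is well defined. It is infinite unless $\mu$ is purely atomic. With $c_N:=\frac N2\log\frac N{2\pi\e}$, optimization in $t$ gives
\begin{equation}\label{eq:opt}
\sup_{t>0}F_t(\nu|\mu)=N\log\frac{U(\nu)}{W_2(\mu,\nu)}+c_N,\qquad
\inf_{t>0}\cW(\nu,t)=N\log\frac{U(\nu)\sqrt{I(\nu)}}N+c_N .
\end{equation}

\begin{Lem}\label{lem:shannon}
For every $\mu\in\cP_2(X)$,
\[
\sup\{F_t(\nu|\mu)\mid t>0,\ \nu\in\cD(\Ent)\}=\Theta(\mu).
\]
If the supremum is attained at $(t,\nu)$, then $\mu=\delta_x$ for a vertex $x$, and $\nu=\hat\mu^x_t$.
\end{Lem}

\begin{proof}
For the upper bound and the equality case we may assume $\Theta(\mu)<\infty$. Then $\mu=\sum_ip_i\delta_{x_i}$ with distinct points $x_i$ and $p_i>0$. An optimal coupling decomposes $\nu=\sigma\m$ as $\sum_ip_i\nu_i$, where the $\nu_i=\sigma_i\m$ are probability measures and $W_2(\mu,\nu)^2=\sum_ip_i\int d_{x_i}^2\d\nu_i$. Since $\sigma\ge p_i\sigma_i$,
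\begin{align*}
F_t(\nu|\mu)&=\sum_ip_i\int\log\frac{Z_{x_i}(t)\hat\rho^{x_i}_t}{\sigma}\,\d\nu_i\\
&\le\sum_ip_i\Big(\log\frac{Z_{x_i}(t)}{p_i}-H(\nu_i|\hat\mu^{x_i}_t)\Big)\le\Theta(\mu).
\end{align*}
If equality holds, then for each $i$ we have $\nu_i=\hat\mu^{x_i}_t$, $Z_{x_i}(t)=\theta(x_i)$, and $\sigma=p_i\sigma_i$ $\nu_i$-a.e. Gaussian densities are positive everywhere, so the last identity is possible only if there is a single atom. This atom is a vertex by Lemma~\ref{lem:Z}.

For the lower bound let $\mu$ be arbitrary. Put $\pi_t(\d x\,\d y):=\mu(\d x)\hat\mu^x_t(\d y)$, and let $\nu_t$ be its second marginal. By Lemma~\ref{lem:Z}, $\int d^2\,\d\pi_t\le2Nt$ and $\log\hat\rho^x_t(y)$ is $\pi_t$-integrable. Jensen's inequality then shows $\nu_t\in\cD(\Ent)$, and
\[
H(\pi_t|\mu\otimes\nu_t)=\int\log\hat\rho^x_t(y)\,\d\pi_t-\Ent(\nu_t).
\]
Since $W_2(\mu,\nu_t)^2\le\int d^2\,\d\pi_t$, it follows that
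\[
F_t(\nu_t|\mu)\ge H(\pi_t|\mu\otimes\nu_t)+\int\log Z_x(t)\,\mu(\d x).
\]
As $t\downarrow0$, the last integral increases to $\int\log\theta\,\d\mu$. Also $\nu_t\to\mu$ weakly, and $\pi_t$ converges weakly to the diagonal coupling $\pi_0$ of $\mu$ with itself. Thus
\[
\varliminf_{t\downarrow0}H(\pi_t|\mu\otimes\nu_t)\ge H(\pi_0|\mu\otimes\mu)=-\int\log\mu(\{x\})\,\mu(\d x).
\]
In the last identity both sides are infinite if $\mu$ is not purely atomic. Otherwise $\pi_0$ has density $1/p_i$ at $(x_i,x_i)$. Hence $\varliminf_{t\downarrow0}F_t(\nu_t|\mu)\ge\Theta(\mu)$.
\end{proof}

The link with the heat flow is the following consequence of Proposition~\ref{prop:power}(ii) and Lemma~\ref{lem:shannon}:
\begin{equation}\label{eq:chain}
\cW(\mu_t,t)\le-\Ent(\mu_t)-\frac N2\log(4\pi t)-\frac N2\le F_t(\mu_t|\mu_0)\le\Theta(\mu_0).
\end{equation}

\begin{Prop}\label{prop:limits}
Every heat flow satisfies \eqref{eq:limits}, where $\log0=-\infty$.
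\end{Prop}

\begin{proof}
Let $w_0$ be the limit of $\cW(\mu_t,t)$ as $t\downarrow0$. By \eqref{eq:chain}, $w_0\le\Theta(\mu_0)$. For the converse we may assume $w_0<\infty$. From $\cW(\mu_t,t)\le w_0$ we get $u(t)\le C\sqrt t$ and, by \eqref{eq:opt}, $N\log a(t)+c_N\le w_0$. For $\nu\in\cD(\Ent)$, \eqref{eq:HWI} reads $U(\nu)\le u(t)+a(t)W_2(\mu_t,\nu)$. Letting $t\downarrow0$ gives
\[
U(\nu)\le a(0+)W_2(\mu_0,\nu).
\]
By \eqref{eq:opt} and Lemma~\ref{lem:shannon}, $\Theta(\mu_0)\le N\log a(0+)+c_N\le w_0$.

For the limit at infinity, note that $F_t(\nu|\delta_o)=\log Z_o(t)-H(\nu|\hat\mu^o_t)$. The first inequality in \eqref{eq:chain} therefore gives
\[
\cW(\mu_t,t)\le\log Z_o(t)+\frac{\big(\sqrt{2Nt}+W_2(\mu_0,\delta_o)\big)^2}{4t}-\frac N2 .
\]
The right hand side tends to $\log\AVR$ as $t\to\infty$. It remains to prove the opposite bound when $\AVR>0$. In this case $F_s(\hat\mu^o_s|\delta_o)\ge\log\AVR$ for all $s$. So $U(\hat\mu^o_s)\to\infty$ as $s\to\infty$, and
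\[
N\log\frac{U(\hat\mu^o_s)}{W_2(\delta_o,\hat\mu^o_s)}+c_N\ge\log\AVR .
\]
By \eqref{eq:HWI},
\[
U(\hat\mu^o_s)\le u(t)+a(t)\big(W_2(\mu_t,\delta_o)+W_2(\delta_o,\hat\mu^o_s)\big).
\]
We divide by $U(\hat\mu^o_s)$ and let $s\to\infty$. This yields $\log\AVR\le N\log a(t)+c_N\le\cW(\mu_t,t)$.
\end{proof}

The last inequality is the sharp logarithmic Sobolev inequality of \cite{BKT}, applied to $\mu_t$.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The implication (i)$\Rightarrow$(ii) follows from \eqref{eq:mono} and the right continuity of $I(\mu_t)$.

Assume (ii). The concave function $u^2$ has right derivative $u(t_*)^2/t_*$ at $t_*$, so $u(t)^2\le u(t_*)^2t/t_*$ for all $t>0$. On $(0,t_*]$ the opposite inequality holds by concavity and positivity. Hence $u^2$ is linear on $(0,t_*]$. It follows that $I(\mu_t)=N/(2t)$ and that $\cW(\mu_t,t)$ is constant on this interval. By Proposition~\ref{prop:limits} the constant is $\Theta(\mu_0)$. Thus equality holds throughout \eqref{eq:chain} at $t=t_*$, and Lemma~\ref{lem:shannon} gives (iii).

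Assume (iii). Then $\Theta(\mu_0)=\log\theta(x_0)=\log\AVR$. So the two limits in Proposition~\ref{prop:limits} agree, and (iv) follows from the monotonicity. Equality then holds in \eqref{eq:chain} for all $t>0$, whence $\mu_t=\hat\mu^{x_0}_t$ by Lemma~\ref{lem:shannon}.

Finally, (iv)$\Rightarrow$(i) is trivial.
\end{proof}

\section{Related results}\label{sec:related}

We discuss three complements to the main theorems. The first is the equality case of Theorem~\ref{thm:mono} for an arbitrary shift $t'$. When $t'>0$ the entropy power need not vanish at the initial time, so the vertex has to be found by another argument.

\begin{Thm}\label{thm:shift}
Let $(\mu_t)$ be a heat flow on a $\CD(0,N)$ space. Suppose that
\[
\cW(\mu_{t_1},t_1+t')=\cW(\mu_{t_2},t_2+t')
\]
for some $t'\ge0$ and $0<t_1<t_2$. Then there is a vertex $x_0$ such that $\mu_t=\hat\mu^{x_0}_{t+t'}$ for all $t\ge t_1$.
\end{Thm}

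\begin{proof}
We use the variable $s=\sqrt{t+t'}\in[s_1,s_2]$, where $s_i=\sqrt{t_i+t'}$, and write $\mu_t=\nu_s=s^{-N}\e^{-g_s}\m$.

\emph{Step 1: a family of geodesics along which $g$ is constant.}
By \eqref{eq:mono} and right continuity, $I(\nu_s)=N/(2s^2)$ on $[s_1,s_2)$. Hence $U(\nu_s)$ is proportional to $s$, and $W_2(\nu_s,\nu_{s'})\le\sqrt{2N}(s'-s)$ for $s<s'$. So equality holds throughout \eqref{eq:HWI} for the pair $(\nu_s,\nu_{s'})$, and $(\nu_s)$ is a geodesic of speed $\sqrt{2N}$. By the equality case of Jensen's inequality, $g_s(x)=g_{s'}(y)$ a.e.\ with respect to some optimal coupling of $\nu_s$ and $\nu_{s'}$.

Glue these couplings along the $n$-th dyadic partition of $[s_1,s_2]$. Since $(\nu_s)$ is a geodesic, the resulting random points lie, at the corresponding times, on a random geodesic $\gamma\colon[s_1,s_2]\to X$. The laws of these geodesics are tight because $X$ is proper. Let $\Pi$ be a limit point as $n\to\infty$. Its time marginals are the $\nu_s$, and its two-time marginals are optimal. By (C), the value $k(\gamma):=g_s(\gamma_s)$ is $\Pi$-a.s.\ the same for all dyadic $s$. Let $\Lambda$ be the support of the law of $(\gamma,k(\gamma))$.

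\emph{Step 2: regularity.}
Fix $s\in(s_1,s_2]$ and put $\delta:=s-s_1$. For $\nu\in\cD(\Ent)$ let $\delta':=W_2(\nu_{s_1},\nu)/\sqrt{2N}$. Then \eqref{eq:HWI} for the pair $(\nu_{s_1},\nu)$ gives
\[
\Ent(\nu_s)-\Ent(\nu)\le N\log\frac{s_1+\delta'}s\le\frac{N(\delta'-\delta)}s\le\frac{N(\delta'^2-\delta^2)}{2s\delta}.
\]
Thus $\nu_s$ minimizes $\Ent+W_2(\nu_{s_1},\cdot)^2/(4s\delta)$. Set
\[
c_s(\gamma,z):=\frac{d(z,\gamma_{s_1})^2-(s-s_1)^2\ell(\gamma)^2}{4s(s-s_1)} .
\]
Let $A$ be a Borel set of geodesics, and let $B\subset X$ be a bounded Borel set of positive measure. We perturb $\nu_s$ by moving a fraction $\varepsilon$ of the mass at $\gamma_s$, $\gamma\in A$, to the uniform distribution on $B$. The derivative of the entropy at $\varepsilon=0$ is computed by convexity and monotone convergence. Minimality gives
\[
\int_A\int_B\big(g_s(\gamma_s)+c_s(\gamma,z)-g_s(z)\big)\,\m(\d z)\,\Pi(\d\gamma)\ge0 .
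\]
So the integrand is non-negative a.e. In particular $g_s<\infty$ $\m$-a.e., and $\nu_s$ is equivalent to $\m$. If $s$ is dyadic, then for $\m$-a.e.\ $z$ we get $g_s(z)\le k'+c_s(\eta,z)$ for all $(\eta,k')\in\Lambda$. We take $z=\gamma_s$ and pass to the closure in $(\gamma,k,s)$ to obtain
\begin{equation}\label{eq:Lam}
k\le k'+c_s(\eta,\gamma_s)\quad\text{for all }(\gamma,k),(\eta,k')\in\Lambda,\ s\in(s_1,s_2].
\end{equation}
Since $c_s(\eta,\eta_s)=0$, the number $k$ is determined by $(s,\gamma_s)$.

We claim that a sequence $(\gamma^n,k_n)\in\Lambda$ is precompact whenever $\gamma^n_{s(n)}\to z$ for some times $s(n)\to s\in(s_1,s_2]$. By \eqref{eq:Lam}, $k_n$ is bounded above. Since $\supp\nu_s=X$, there are finitely many $(\eta^j,k'_j)\in\Lambda$ such that the points $\eta^j_s$ are $\frac14$-dense in $B_3(z)$. Suppose that $\ell(\gamma^n)\to\infty$ along a subsequence. For large $n$, some $\eta^j_{s(n)}$ is within $\frac12$ of the point of $\gamma^n$ lying at distance $1$ before $\gamma^n_{s(n)}$. Then
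\[
d(\eta^j_{s(n)},\gamma^n_{s_1})\le(s(n)-s_1)\ell(\gamma^n)-\tfrac12,
\]
so $c_{s(n)}(\gamma^n,\eta^j_{s(n)})\to-\infty$. This contradicts $k'_j\le k_n+c_{s(n)}(\gamma^n,\eta^j_{s(n)})$. Hence $\ell(\gamma^n)$ is bounded, and the same inequality bounds $k_n$ from below. The claim follows from the Arzel\`a--Ascoli theorem.

Consequently, for every $(s,z)\in(s_1,s_2]\times X$ there is $(\gamma,k)\in\Lambda$ with $\gamma_s=z$, and $g_s(z):=k$ defines a continuous function of $(s,z)$. For dyadic $s$ it agrees $\m$-a.e.\ with the original $g_s$. We use this function from now on.

\emph{Step 3: dependence on time.}
Let $(\gamma,k)\in\Lambda$ and $\bar s\in(s_1,s_2)$, and put $z=\gamma_{\bar s}$ and $\ell=\ell(\gamma)$. By \eqref{eq:Lam} and the triangle inequality, as $(s,z')\to(\bar s,z)$,
\begin{equation}\label{eq:super}
g_s(z')\le g_{\bar s}(z)+\frac\ell{2\bar s}\big(d(z,z')-\ell(s-\bar s)\big)+O\big(d(z,z')^2+|s-\bar s|^2\big).
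\end{equation}
Note that $\ell(v-\ell)\le v^2/4$. So, along a curve $z(s)$ of continuous speed $v(s)$, the upper right derivative of $g_s(z(s))$ is at most $v(s)^2/(8s)$. We take a minimizing curve with speed proportional to $s$ and get
\[
g_{s'}(y)\le g_s(x)+\frac{d(x,y)^2}{4(s'^2-s^2)}\qquad(s_1<s<s'<s_2,\ x,y\in X).
\]
Apply this to the two space-time points $(s,z)$ and $(s^2/\bar s,\gamma_{s^2/\bar s})$, where $s^2/\bar s\in(s_1,s_2)$. The result is
\[
g_s(z)\le k+\frac{\ell^2(\bar s^2-s^2)}{4s^2}\quad\text{if }s<\bar s,
\]
and the reverse inequality if $s>\bar s$. In terms of $w(\tau):=\tau g_{\sqrt\tau}(z)$, both inequalities say
\[
\frac{w(s^2)-w(\bar s^2)}{s^2-\bar s^2}\ge k-\frac{\ell^2}4 .
\]
Together with \eqref{eq:super}, this shows that $w$ has right derivative $k-\ell^2/4$ at $\bar s^2$.

Now keep $z$ fixed and let $\bar s$ vary. On each sufficiently short interval $[\tau_1,\tau_2]$, the right derivative of $w$ at any point is at most the slope of every chord with an endpoint there. Hence $(w(\tau)-w(\tau_1))/(\tau-\tau_1)$ is non-increasing and $(w(\tau_2)-w(\tau))/(\tau_2-\tau)$ is non-decreasing. So $w$ lies both above and below its chord over $[\tau_1,\tau_2]$, and $w$ is affine. We conclude that there are continuous functions $p$ and $r\ge0$ on $X$ such that, for $s\in(s_1,s_2)$ and $(\gamma,k)\in\Lambda$,
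\begin{equation}\label{eq:pr}
g_s=p+\frac{r^2}{4s^2},\qquad p(\gamma_s)=k-\frac{\ell(\gamma)^2}4,\qquad r(\gamma_s)=s\,\ell(\gamma).
\end{equation}

\emph{Step 4: the vertex.}
By \eqref{eq:super}, $\lip^+g_s\le r/(2s^2)$ everywhere. Since $r$ is continuous and $X$ is geodesic, $g_s$ is locally Lipschitz and $\lip g_s\le r/(2s^2)$. Subtracting two of these functions gives $\lip(r^2)\le Cr$. So $r$ is Lipschitz.

Fix dyadic $s<s'$ in $(s_1,s_2)$ and put $\lambda:=s/s'$. By \eqref{eq:pr}, each $z\in X$ admits a point $z'$ with $p(z')=p(z)$, $r(z')=\lambda r(z)$ and $d(z,z')=(1-\lambda)r(z)$. Iterating, we find $z_\infty\in\Sigma:=\{r=0\}$ with
\begin{equation}\label{eq:zinf}
p(z_\infty)=p(z),\qquad d(z,z_\infty)\le r(z).
\end{equation}
The measure $\e^{k(\gamma)}\Pi(\d\gamma)$ has marginals $s^{-N}\m$ and $s'^{-N}\m$ at the times $s$ and $s'$. Hence \eqref{eq:pr} gives, for all $R,M>0$,
\begin{equation}\label{eq:scale}
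\m(\{r<\lambda R,\ |p|\le M\})=\lambda^N\m(\{r<R,\ |p|\le M\}).
\end{equation}
These measures are finite because $\e^{-g_s}\in L^1(\m)$. Thus $\m(\{r<R,\ |p|\le M\})\le C_MR^N$ for $R\le1$.

For $x$ in a given bounded subset of $\Sigma$ and small $\varepsilon$, the ball $B_\varepsilon(x)$ lies in $\{r<C\varepsilon,\ |p|\le M\}$. By \eqref{eq:BG} its measure is at least $c\,\varepsilon^N$. The constants do not depend on $x$ or $\varepsilon$, so bounded subsets of $\Sigma$ are finite. By \eqref{eq:zinf}, the connected set $p(X)=p(\Sigma)$ is countable. Therefore $p$ is constant.

Now $\lip(r^2)\le2r$, so $r$ is $1$-Lipschitz. With \eqref{eq:zinf} this gives $r=d(\cdot,\Sigma)$. Let $V(R):=\m(\{r<R\})<\infty$. By \eqref{eq:scale} and \eqref{eq:BG},
\[
V(R)=\lim_{n\to\infty}\frac{V(\lambda^nR)}{\lambda^{nN}}\ge\omega_NR^N\sum_{x\in\Sigma}\theta(x)\ge\sum_{x\in\Sigma}\m(B_R(x))\ge V(R).
\]
Equality for all $R$ forces $\Sigma$ to be a single point $x_0$, which is a vertex. By \eqref{eq:pr}, $\nu_s=\hat\mu^{x_0}_{s^2}$ for dyadic $s\in(s_1,s_2)$, and by continuity also for $s=s_1$. The Gaussians at $x_0$ form a heat flow, by Lemma~\ref{lem:exist} and Theorem~\ref{thm:rigid}. The uniqueness in Theorem~\ref{thm:AGS} completes the proof.
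\end{proof}

\begin{Rem}
For $t'>0$, Theorem~\ref{thm:shift} assumes equality at two times. We have not shown that a vanishing derivative at one time suffices in this case, as it does for $t'=0$.
\end{Rem}

Our second topic is the geometry of the spaces in Theorem~\ref{thm:rigid}. The measure always has the form of a cone measure, but the distance need not be conical.

\begin{Prop}\label{prop:polar}
Let $x_0$ be a vertex, and let $Y$ be the compact space of unit speed rays from $x_0$. There is a finite measure $\mathfrak q$ on $Y$ such that $\m$ is the image of $r^{N-1}\d r\otimes\mathfrak q$ under $(r,\gamma)\mapsto\gamma_r$. If $X$ is non-branching, this map induces a homeomorphism from $([0,\infty)\times Y)/(\{0\}\times Y)$ onto $X$.
\end{Prop}

\begin{proof}
We have $W_2(\delta_{x_0},\hat\mu^{x_0}_{s^2})=\sqrt{2N}s$, and the Gaussians at $x_0$ form a heat flow. By Proposition~\ref{prop:power}(ii), $s\mapsto\hat\mu^{x_0}_{s^2}$ is therefore a ray in $\cP_2(X)$. Represent it by a random ray $\gamma$ from $x_0$. Disintegrate $\m=c\int_0^\infty\m_r\,r^{N-1}\d r$, where $\m_r$ is a probability measure on $\{d_{x_0}=r\}$. For each $s$, the conditional law of $\gamma_s$ given $\ell(\gamma)=l$ is $\m_{sl}$ for a.e.\ $l$. By Fubini's theorem we can fix $l>0$ for which this holds for a.e.\ $s$. We take as $\mathfrak q$ the corresponding conditional law of $(\gamma_{r/l})_{r\ge0}$, multiplied by $c$.

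The map $(r,\gamma)\mapsto\gamma_r$ is continuous and proper with dense image, so it is onto. If two rays in $Y$ meet at a time $r>0$, then following the first up to time $r$ and the second afterwards gives another ray. In a non-branching space the three rays coincide. This proves the last assertion.
\end{proof}

\begin{Prop}\label{prop:example}
For each $N>2$ there is a non-branching $\CD(0,N)$ space with a vertex $x_0$ such that no bijection fixing $x_0$ multiplies all distances by a constant $\lambda\ne1$. In particular, this space is not a metric cone with tip $x_0$.
\end{Prop}

\begin{proof}
Let $X=[0,\infty)^2$ and $\m=(x_1x_2)^{(N-2)/2}\d x$. For the Euclidean metric, the weighted Ricci curvature in the interior of $X$ is
\[
\Ric_N(v)=\frac{N-2}4\Big(\frac{v_1}{x_1}-\frac{v_2}{x_2}\Big)^2 .
\]
It is positive on $\Omega:=\{(x,v)\in(0,\infty)^2\times S^1\mid v\text{ is not parallel to }x\}$. Choose a non-zero function $\chi\in C^\infty_c(\Omega)$ with $\chi\ge0$ which is even in $v$, and put
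\[
\|v\|_x:=|v|\,\big(1+\varepsilon\chi(x,v/|v|)\big).
\]
For small $\varepsilon>0$ this is a complete, smooth, strongly convex, reversible Finsler metric on $\R^2$. Its weighted Ricci curvature at $(x,v)$ depends continuously on finitely many derivatives of the metric at $(x,v)$. So it is unchanged off $\supp\chi$, and it stays positive on the compact set $\supp\chi$ when $\varepsilon$ is small. Thus $\Ric_N\ge0$ in the interior of $X$.

A geodesic which leaves $X$ or its interior continues as a straight line and never returns. Hence both sets are geodesically convex. Let $d$ be the Finsler distance restricted to $X$. Ohta's proof that $\Ric_N\ge0$ implies $\CD(0,N)$ \cite[Theorem 1.2]{Oht} uses the curvature bound only along the geodesics of the optimal transport. For absolutely continuous marginals these lie in the interior of $X$. So $(X,d,\m)$ is a non-branching $\CD(0,N)$ space. We have $\|v\|_x\ge|v|$, with equality for radial $v$. Therefore $d(0,x)=|x|$, and $x_0=0$ is a vertex.

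Suppose that a bijection as in the statement exists. We may assume $\lambda<1$. Since $d$ is Euclidean near $0$, iteration shows that every bounded subset of $X$ embeds isometrically in the Euclidean plane. Then each norm $\|\cdot\|_x$ comes from an inner product. It agrees with $|\cdot|$ on an open set of directions, hence in all directions. This contradicts $\chi\ne0$.
\end{proof}

\begin{Rem}
There is no such example for $N<2$. The dimension of a Cheeger chart is at most the Hausdorff dimension \cite{DMR}, which is at most $N$ \cite{St}. So the charts have dimension at most one, the space is infinitesimally Hilbertian, and the classification in \cite{KL} applies. We do not know whether there is such an example for $N=2$.
\end{Rem}

Third, the monotonicity extends to arbitrary lower curvature bounds. For weighted manifolds and $\RCD(K,N)$ spaces, compare \cite{LL,LZ}.

\begin{Thm}\label{thm:K}
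Let $K\in\R$ and $N>1$. Let $(\mu_t)$ be a heat flow, in the sense of Definition~\ref{def:flow}, on a $\CD(K,N)$ space. Then
\[
t\mapsto\cW(\mu_t,t)+NKt-\frac{NK^2t^2}4
\]
is non-increasing on $(0,\infty)$.
\end{Thm}

\begin{proof}
The doubling and Poincar\'e inequalities hold locally \cite{St,Raj}. So (A), (B) and the lower semi-continuity of $I$ remain valid. Put $\kappa:=K/N$, and let $\mathfrak s$ solve $\mathfrak s''+\kappa\mathfrak s=0$ with $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$. If $K>0$, the diameter of $X$ is less than $\pi/\sqrt\kappa$ \cite{St}.

Consider the setting of Step~1 of Proposition~\ref{prop:HWI}. The distortion coefficients of $\CD(K,N)$ dominate $\mathfrak s(sd)/\mathfrak s(d)$ \cite{St}. Hence, for some optimal coupling $q$ of $\tilde\rho_0\m$ and $\tilde\rho_1\m$, and with $d=d(x,y)$,
\[
S(s)\ge\int\Big(\frac{\mathfrak s((1-s)d)}{\mathfrak s(d)}\tilde\rho_0(x)^{-1/N}+\frac{\mathfrak s(sd)}{\mathfrak s(d)}\tilde\rho_1(y)^{-1/N}\Big)\,\d q .
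\]
By \eqref{eq:brenier} and its symmetric version, on $\Gamma$ the distance is a.e.\ a function of $x$ alone, and also a function of $y$ alone. So $q$ may be replaced by $\tilde\pi$. Arguing as in \eqref{eq:S1} and using \eqref{eq:S0}, we get
\[
\int\frac d{\mathfrak s(d)}\Big(\frac{\rho(x)}{\sigma(y)}\Big)^{1/N}\d\pi\le\int\frac{d\,\mathfrak s'(d)}{\mathfrak s(d)}\,\d\pi+\frac2N\|\lip v\|_{L^2(\m)}W_2(\mu,\nu).
\]
For either sign of $\kappa$ we have $\mathfrak s(d)/d\le\e^{-\kappa d^2/6}$ and $d\,\mathfrak s'(d)/\mathfrak s(d)\le1-\kappa d^2/3$. We use these bounds and Jensen's inequality. We then approximate as in Step~2 of Proposition~\ref{prop:HWI}, using the lower semi-continuity of $\Ent$ and $\Ent(\sigma_n\m)\to\Ent(\nu)$. With $D=W_2(\mu,\nu)$, the result is
\begin{equation}\label{eq:HWIK}
U(\nu)\le U(\mu)\,\e^{-\kappa D^2/6}\Big(1-\frac{\kappa D^2}3+\frac{\sqrt{I(\mu)}}ND\Big).
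\end{equation}

We claim that $b(t):=a(t)+\kappa\int_1^tu\,\d L$ is non-increasing. If not, then $b-\varepsilon L$ also fails to be non-increasing for some $\varepsilon>0$. As in Proposition~\ref{prop:power}(i), there is then a time $r$ with $a(r)<\infty$ such that, for all $t>r$ close to $r$,
\[
a(t)>a(r)-\kappa\int_r^tu\,\d L+\varepsilon h,\qquad h:=L(t)-L(r).
\]
Here $h>0$, since otherwise $a$ would be both positive and a.e.\ zero on $(r,t)$. Integration with respect to $L$ gives, as $t\downarrow r$,
\[
u(t)-u(r)\ge a(r)h+\tfrac12\big(\varepsilon-\kappa u(r)\big)h^2+o(h^2).
\]
If $a(r)>0$ or $\kappa\le0$, then \eqref{eq:HWIK} with $D\le h$ bounds the left hand side by $a(r)h-\frac12\kappa u(r)h^2+O(h^3)$, a contradiction. If $a(r)=0$ and $\kappa>0$, then \eqref{eq:HWIK} gives $u(t)\le u(r)$, which contradicts $h>0$. This proves the claim.

The claim means $\d a\le-Ka\,\d t$. Since $I=N^2a^2/u^2$, it follows that $\d I\le-(2I^2/N+2KI)\,\d t$. As in the proof of Theorem~\ref{thm:mono}, we conclude that
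\[
\d\Big(\cW(\mu_t,t)+NKt-\frac{NK^2t^2}4\Big)\le-\frac{2t}N\Big(I(\mu_t)-\frac N{2t}+\frac{NK}2\Big)^2\d t .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{AGS2} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. \textbf{195} (2014), 289--391.
\bibitem{BKT} Z.~M.~Balogh, A.~Krist\'aly and F.~Tripaldi, \emph{Sharp log-Sobolev inequalities in $\CD(0,N)$ spaces with applications}, arXiv:2210.15774.
\bibitem{Bre} C.~Brena, \emph{Perelman's entropy and heat kernel bounds on RCD spaces}, arXiv:2503.03017.
\bibitem{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.
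\bibitem{Cos} M.~H.~M.~Costa, \emph{A new entropy power inequality}, IEEE Trans. Inform. Theory \textbf{31} (1985), 751--760.
\bibitem{DG} G.~De Philippis and N.~Gigli, \emph{From volume cone to metric cone in the nonsmooth setting}, Geom. Funct. Anal. \textbf{26} (2016), 1526--1587.
\bibitem{DMR} G.~De Philippis, A.~Marchese and F.~Rindler, \emph{On a conjecture of Cheeger}, in: Measure theory in non-smooth spaces, De Gruyter, 2017, 145--155.
\bibitem{EKS} M.~Erbar, K.~Kuwada and K.-T.~Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. \textbf{201} (2015), 993--1071.
\bibitem{HK} P.~Haj{\l}asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.
\bibitem{JZ} R.~Jiang and H.~Zhang, \emph{Hamilton's gradient estimates and a monotonicity formula for heat flows on metric measure spaces}, Nonlinear Anal. \textbf{131} (2016), 32--47.
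\bibitem{Kit} Y.~Kitabeppu, \emph{Shannon's inequality on non-collapsing RCD spaces}, arXiv:2404.06719.
\bibitem{KL} K.~Kuwada and X.-D.~Li, \emph{Monotonicity and rigidity of the $\cW$-entropy on $\RCD(0,N)$ spaces}, arXiv:1811.07228.
\bibitem{LL} S.~Li and X.-D.~Li, \emph{On the Shannon entropy power on Riemannian manifolds and Ricci flow}, arXiv:2001.00410.
\bibitem{Li} X.-D.~Li, \emph{Perelman's entropy formula for the Witten Laplacian on Riemannian manifolds via Bakry--Emery Ricci curvature}, Math. Ann. \textbf{353} (2012), 403--437.
\bibitem{LZ} X.-D.~Li and E.~Zhang, \emph{On the $W$-entropy and Shannon entropy power on RCD$(K,N)$ and RCD$(K,n,N)$ spaces}, arXiv:2504.01864.
\bibitem{Lis} S.~Lisini, \emph{Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations \textbf{28} (2007), 85--120.
\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. \textbf{169} (2009), 903--991.
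\bibitem{Ni} L.~Ni, \emph{The entropy formula for linear heat equation}, J. Geom. Anal. \textbf{14} (2004), 87--100; Addenda, ibid., 369--374.
\bibitem{Oht} S.~Ohta, \emph{Finsler interpolation inequalities}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 211--249.
\bibitem{OS1} S.~Ohta and K.-T.~Sturm, \emph{Non-contraction of heat flow on Minkowski spaces}, Arch. Ration. Mech. Anal. \textbf{204} (2012), 917--944.
\bibitem{OS2} S.~Ohta and K.-T.~Sturm, \emph{Bochner--Weitzenb\"ock formula and Li--Yau estimates on Finsler manifolds}, Adv. Math. \textbf{252} (2014), 429--448.
\bibitem{OV} F.~Otto and C.~Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{173} (2000), 361--400.
\bibitem{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
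\bibitem{Raj} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. \textbf{263} (2012), 896--924.
\bibitem{St} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I, II}, Acta Math. \textbf{196} (2006), 65--131 and 133--177.
\end{thebibliography}

\end{document}
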